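\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Av}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Counting local flows of a map, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Goodall, Litjens, Regts and Vena for the number of nowhere-identity local flows of a map (orientable or non-orientable) with values in a finite group. Once the irreducible characters of Frobenius--Schur indicator $-1$ have been negated, a single averaging rule, applied once for each edge, turns the vertices of the map into its faces. The proof uses no normal form for surfaces, no topological invariance and no invariant bilinear forms.
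\end{abstract}

\section{Introduction}

In~\cite{tutte54} Tutte counted the nowhere-zero flows of a graph by inclusion-exclusion over its spanning subgraphs. For an abelian group the count depends only on the order of the group. For a nonabelian group $G$, Kirchhoff's law requires a cyclic order on the edges at each vertex. Such an order is supplied by a \emph{map}, a graph cellularly embedded in a closed surface, and the resulting flows are called \emph{local $G$-flows}. For orientable maps the nowhere-identity local $G$-flows were enumerated by Goodall, Krajewski, Regts and Vena~\cite{gkrv} and by Litjens and Sevenster~\cite{ls}. The main theorem of Goodall, Litjens, Regts and Vena~\cite[Theorem 4.6]{glrv} extends the enumeration to all maps, and shows that the count is an evaluation of their surface Tutte polynomial.

The proof in~\cite{glrv} passes to the dual map, converts it to a cell complex, and brings this to normal form by the classification of surfaces. It then computes with matrix entries of representations and their invariant bilinear forms. The last step recovers formulas of Frobenius and Schur~\cite{fs} and of Mednykh~\cite{med} for the number of homomorphisms from a surface group to $G$. These formulas have quick proofs by characters (see~\cite{klug,my}), but such proofs start from the standard presentation of the surface group, so an arbitrary map must still be normalized. Snyder~\cite{snyder} avoids the standard presentation. He uses the invariance of a state sum under changes of triangulation, splits the group algebra into three types of algebra with involution, and finds the sign for the quaternionic type from a maximal family of disjoint M\"obius strips.

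Closest to our argument are two papers that eliminate variables directly. Parzanchevski and Schul~\cite{ps} remove from a group word the letters that occur twice, by one formula when the exponents are opposite and by another, which involves the Frobenius--Schur indicator, when they are equal. Bryc and Pierce~\cite{bp} compute moments of quaternionic Gaussian variables by removing the edges of a map one by one, and follow the faces and the Euler characteristic through each kind of reduction.

In the present paper we prove the theorem of~\cite{glrv} from one local rule (Lemma~\ref{lem:switch}). Two choices make this possible. First, we negate the characters of indicator $-1$ \emph{before} computing. Every edge then costs the same factor, whether it is a non-loop, a non-twisted loop or a twisted loop, and there is no sign to determine afterwards. Second, we place the characters on the nodes of the flag graph of the map, and this graph never changes. The faces then appear by their definition, and orientability enters only through the question of whether the flag graph is bipartite.

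The ingredients have precedents. Expanding in characters and integrating out edges is the usual method of two-dimensional lattice gauge theory~\cite{witten}. The identities in Lemma~\ref{lem:char} are, up to the sign convention, known, and can be found in~\cite{ps}. Treating a symplectic space as having negative dimension goes back to Penrose~\cite{penrose}, and underlies the duality studied by Mulase and Waldron~\cite{mw}. Flag graphs are the graph-encoded maps of Lins~\cite{lins}. The passage from a map to its dual one edge at a time is Chmutov's partial duality~\cite{chmutov}, and Natanzon and Orlov~\cite{no} use such a passage for matrix integrals. Our contribution is to combine these ideas so that the reductions and case distinctions of the earlier proofs come down to one rule.

\subsubsection*{Organization}

Section~\ref{sec:maps} recalls the description of maps by permutations and introduces the flag graph. In Section~\ref{sec:flows} we state the theorem, derive the evaluation of the surface Tutte polynomial, and give the proof. The few lines of representation theory that it needs are in Appendix~\ref{app:char}. Section~\ref{sec:concl} contains some closing remarks.

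\section{Maps and their flag graphs}\label{sec:maps}

\subsection{Maps as permutations}

As in~\cite{glrv}, we use Tutte's description of maps~\cite[Chapter X]{tutte01}.

\begin{definition}\label{def:map}
A \emph{map} $M=(\theta,\sigma,\tau;C)$ consists of finitely many isolated vertices together with three permutations of a finite set $C$ of \emph{crosses}, subject to the following conditions.
\begin{enumerate}
\item[(1)] $\theta$ and $\sigma$ are commuting involutions, and $a,\theta a,\sigma a,\theta\sigma a$ are distinct for each $a\in C$.
\item[(2)] $\tau\sigma=\sigma\tau^{-1}$, and $a$ and $\sigma a$ lie in different cycles of $\tau$ for each $a\in C$.
\end{enumerate}
\end{definition}

For a cross $a$, the set $\{a,\theta a,\sigma a,\theta\sigma a\}$ is an \emph{edge}, the cycles of $\tau$ through $a$ and $\sigma a$ together form a \emph{vertex}, and the cycles of $\varphi:=\tau\theta\sigma$ through $a$ and $\theta a$ together form a \emph{face}. The \emph{connected components} are the orbits of $\langle\theta,\sigma,\tau\rangle$ and the isolated vertices. An isolated vertex is orientable and has one face. A connected map with at least one edge is \emph{non-orientable} if $\langle\theta\sigma,\tau\rangle$ is transitive on $C$, and \emph{orientable} otherwise.

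We write $V$ and $E$ for the sets of vertices and edges, and $v(M)$, $e(M)$, $f(M)$ for the numbers of vertices, edges and faces. The \emph{genus} $g(M)$ of a connected map is given by Euler's formula
\begin{equation}\label{eq:euler}
\chi(M):=v(M)-e(M)+f(M)=
\begin{cases}
2-2g(M) & \text{if $M$ is orientable,}\\
2-g(M) & \text{if $M$ is non-orientable,}
\end{cases}
\end{equation}
where $g(M)$ is an integer, positive in the second case.

For $A\subseteq E$ put $A^c=E\setminus A$. The map $M\backslash A^c$ is obtained by striking the crosses of the edges in $A^c$ out of $C$ and out of the cycles of $\tau$. A vertex that loses all its crosses stays as an isolated vertex.

\subsection{The flag graph}

By condition (2), $\alpha:=\tau\sigma$ is an involution without fixed points. The \emph{flag graph} $\Phi$ is the cubic multigraph on $C$ formed by the three perfect matchings $\alpha$, $\sigma$ and $\theta$. To distinguish its edges from those of $M$ we call them \emph{lines}. Each edge of $M$ is thus a quadrilateral with two $\sigma$-lines and two $\theta$-lines.

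For $S\subseteq E$, let $\Phi_S$ consist of all the $\alpha$-lines, the $\theta$-lines of the edges in $S$, and the $\sigma$-lines of the edges not in $S$. Every cross meets one $\alpha$-line and one other line of $\Phi_S$. Hence $\Phi_S$ is a disjoint union of even cycles (of length two or more).

\begin{observation}\label{obs:flag}
Let $M$ be a connected map with at least one edge. The cycles of $\Phi_\emptyset$ are the vertices of $M$, and the cycles of $\Phi_E$ are its faces. The graph $\Phi$ is connected, and it is bipartite if and only if $M$ is orientable.
\end{observation}

\begin{proof}
The first assertion holds because $\alpha\sigma=\tau$ and $\alpha\theta=\varphi$. Next, $\langle\alpha,\sigma,\theta\rangle=\langle\theta,\sigma,\tau\rangle$ is transitive, and $\langle\theta\sigma,\tau\rangle=\langle\theta\sigma,\alpha\sigma\rangle$ consists of the products of an even number of factors $\alpha,\sigma,\theta$. In a connected graph, walks of even length join all pairs of nodes exactly when the graph is not bipartite.
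\end{proof}

\section{Enumerating local flows}\label{sec:flows}

\subsection{Local flows and their number}

Throughout, $G$ is a finite group. We write $\Av_h$ for the average over $h\in G$, and $[P]$ for $1$ or $0$ according as the statement $P$ is true or false. Let $\widehat G$ be the set of irreducible complex representations of $G$ up to equivalence. Each $\rho\in\widehat G$ has a dimension $n_\rho$, a character $\chi_\rho$, and a \emph{Frobenius--Schur indicator} $\FF(\rho):=\Av_h\,\chi_\rho(h^2)$.

\begin{definition}
A \emph{labelling} of $M$ is a function $\lambda:C\to G$ with $\lambda(\sigma a)=\lambda(a)^{-1}$ and $\lambda(\theta a)=\lambda(a)$ for all $a\in C$. It is a \emph{local $G$-flow} if
\begin{equation}\label{eq:kirchhoff}
\lambda(a)\lambda(\tau a)\cdots\lambda(\tau^{-1}a)=1
\end{equation}
for each cycle $(a\;\,\tau a\;\cdots\;\tau^{-1}a)$ of $\tau$. It is \emph{nowhere-identity} if it never takes the value $1$.
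\end{definition}

A labelling amounts to a free choice of value on one cross of each edge. The two cycles of a vertex give mutually inverse products, up to conjugacy, so~\eqref{eq:kirchhoff} is one condition for each vertex. Let $q^1_G(M)$ be the number of local $G$-flows, and $q_G(M)$ the number of those that are nowhere-identity.

\begin{theorem}[{\cite[Theorem 4.6]{glrv}}]\label{thm:main}
For every map $M$ and every finite group $G$,
\begin{equation}\label{eq:main}
q_G(M)=\sum_{A\subseteq E}(-1)^{|A^c|}|G|^{|A|-|V|}
\prod_{M_i}\Big(\sum_{\rho\in\widehat G}n_\rho^{2-2g(M_i)}\Big)
\prod_{M_j}\Big(\sum_{\rho\in\widehat G}\FF(\rho)^{g(M_j)}n_\rho^{2-g(M_j)}\Big),
\end{equation}
where $M_i$ runs over the orientable and $M_j$ over the non-orientable connected components of $M\backslash A^c$.
\end{theorem}

The idea of the proof is to expand Kirchhoff's law in characters, which puts a weight on each cycle of $\Phi_\emptyset$. Averaging over the label of an edge exchanges its $\sigma$-lines for its $\theta$-lines and divides by a signed dimension $d$. When all edges have been treated, we are left with $\Phi_E$, in which each face has weight $d$. Vertices, edges and faces therefore contribute $d$, $d^{-1}$ and $d$ each.

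\subsection{A corollary to Theorem~\ref{thm:main}}

The surface Tutte polynomial $\T(M;\mathbf x,\mathbf y)$ is defined in~\cite[Section 3]{glrv}. With all the variables in $\mathbf x$ set to $1$, it reads
\[
\T(M;\mathbf 1,\mathbf y)=\sum_{A\subseteq E}y^{|A|-|V|}\prod_{M_i}\big(y\,y_{g(M_i)}\big)\prod_{M_j}\big(y\,y_{-g(M_j)}\big),
\]
with $M_i$ and $M_j$ as above. Comparing this term by term with~\eqref{eq:main} gives the following.

\begin{corollary}[\cite{glrv}]
We have $q_G(M)=(-1)^{|E|-|V|}\,\T(M;\mathbf 1,\mathbf y)$, where $y=-|G|$ and
\[
y_g=-\frac1{|G|}\sum_{\rho\in\widehat G}n_\rho^{2-2g}\quad(g\ge0),\qquad
y_{-g}=-\frac1{|G|}\sum_{\rho\in\widehat G}\FF(\rho)^g n_\rho^{2-g}\quad(g\ge1).
\]
\end{corollary}

The local $G$-tensions of $M$ are the local $G$-flows of the dual map $(\sigma,\theta,\varphi;C)$, so they are counted as well.

\subsection{Proof of Theorem~\ref{thm:main}}

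The \emph{signed character} of $\rho\in\widehat G$ is $-\chi_\rho$ if $\FF(\rho)=-1$, and $\chi_\rho$ otherwise. Let $\Psi$ be the set of signed characters. Each $\psi\in\Psi$ is a class function with $\overline\psi(x^{-1})=\psi(x)$, and $\psi(1)=\pm n_\rho$.

\begin{lemma}\label{lem:char}
The indicator $\FF(\rho)$ is $\pm1$ if $\chi_\rho$ is real-valued, and $0$ otherwise. The set $\Psi$ is closed under complex conjugation, and for $x\in G$ we have
\begin{equation}\label{eq:delta}
[x=1]=\frac1{|G|}\sum_{\psi\in\Psi}\psi(1)\psi(x).
\end{equation}
Moreover, for $\psi,\psi'\in\Psi$ and $x,y\in G$,
\begin{align}
\Av_h\,\psi(hx)\,\psi'(hy)&=[\psi'=\overline\psi]\;\psi(y^{-1}x)/\psi(1),\label{eq:merge}\\
\Av_h\,\psi(hxh^{-1}y)&=\psi(x)\,\psi(y)/\psi(1),\label{eq:split}\\
\Av_h\,\psi(hxhy)&=[\psi=\overline\psi]\;\psi(x^{-1}y)/\psi(1).\label{eq:twist}
\end{align}
\end{lemma}

\noindent The proof is in Appendix~\ref{app:char}. The point of the sign is that no factor $\FF(\rho)$ appears in~\eqref{eq:twist}.

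A \emph{colouring} of $\Phi$, or of $\Phi_S$, assigns a signed character $c_a\in\Psi$ to every cross $a$ so that the two ends of each line of that graph receive complex conjugate characters.

Given a labelling $\lambda$, a step from $a$ to $\sigma a$ along a $\sigma$-line has \emph{value} $\lambda(a)$, and a step along an $\alpha$-line or a $\theta$-line has value $1$. The value of a walk is the product of the values of its steps, in order. Reversing a walk inverts its value.

\begin{definition}
Let $c$ be a colouring of $\Phi_S$ and $\lambda$ a labelling. Choose a cross $a$ on a cycle of $\Phi_S$ and walk once round the cycle from $a$, taking the $\alpha$-line at $a$ last. If this walk has value $x$, the \emph{weight} of the cycle is $c_a(x)$. Let $W_S(c,\lambda)$ be the product of the weights of all cycles of $\Phi_S$.
\end{definition}

The choice of $a$ does not matter. Moving $a$ two steps forward leaves $c_a$ unchanged and replaces $x$ by a conjugate in $G$, while replacing $a$ by $\alpha a$ changes $c_a$ to $\overline{c_a}$ and $x$ to $x^{-1}$.

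\begin{lemma}[Switching an edge]\label{lem:switch}
Let $c$ be a colouring of $\Phi_S$ and let $e=\{a,\theta a,\sigma a,\theta\sigma a\}$ be an edge not in $S$. Fix the labels outside $e$, and let $h=\lambda(a)$ vary over $G$. If $c_{\theta a}=\overline{c_a}$, then $c$ is a colouring of $\Phi_{S\cup\{e\}}$ and
\[
\Av_h\,W_S(c,\lambda)=\frac{W_{S\cup\{e\}}(c,\lambda)}{c_a(1)}.
\]
Otherwise $\Av_h\,W_S(c,\lambda)=0$.
\end{lemma}

\begin{proof}
Put $\psi=c_a$ and $\psi'=c_{\theta a}$, so that $c_{\sigma a}=\overline\psi$ and $c_{\theta\sigma a}=\overline{\psi'}$. If $\psi'=\overline\psi$, then both $\theta$-lines of $e$ have conjugate ends, and $c$ is a colouring of $\Phi_{S\cup\{e\}}$. We refer to weights in $\Phi_{S\cup\{e\}}$ only in this event.

The cycles that avoid $e$ are common to $\Phi_S$ and $\Phi_{S\cup\{e\}}$, and their weights do not involve $h$. Remove the two $\sigma$-lines of $e$ from the remaining cycles of $\Phi_S$. This leaves two paths whose ends are the four crosses of $e$. Each begins and ends with an $\alpha$-line, and so has odd length. Let $P$ be the path that starts at $\sigma a$, and let $Q$ be the other path, directed as specified below. Their values $x$ and $y$ do not involve $h$. The steps $a\to\sigma a$ and $\theta a\to\theta\sigma a$ both have value $h$. There are three places where $P$ can end.

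\smallskip\noindent\textbf{Case I: $P$ ends at $a$.} Direct $Q$ from $\theta\sigma a$ to $\theta a$. In $\Phi_S$ there are two cycles through $e$, of weights $\psi(hx)$ and $\psi'(hy)$. In $\Phi_{S\cup\{e\}}$ there is one,
\[
a\to\theta a\xrightarrow{\,Q^{-1}\,}\theta\sigma a\to\sigma a\xrightarrow{\,P\,}a,
\]
of weight $\psi(y^{-1}x)$. The assertion is~\eqref{eq:merge}.

\smallskip\noindent\textbf{Case II: $P$ ends at $\theta\sigma a$.} Direct $Q$ from $\theta a$ to $a$. As $Q$ has odd length, $\psi'=\overline\psi$. In $\Phi_S$ there is one cycle through $e$, of weight $\psi(hxh^{-1}y)$. In $\Phi_{S\cup\{e\}}$ there are two,
\[
\theta\sigma a\to\sigma a\xrightarrow{\,P\,}\theta\sigma a
\qquad\text{and}\qquad
a\to\theta a\xrightarrow{\,Q\,}a,
\]
of weights $\psi(x)$ and $\psi(y)$. The assertion is~\eqref{eq:split}.

\smallskip\noindent\textbf{Case III: $P$ ends at $\theta a$.} Direct $Q$ from $\theta\sigma a$ to $a$. As $P$ has odd length, $\psi'=\psi$. In $\Phi_S$ there is one cycle through $e$, of weight $\psi(hxhy)$. In $\Phi_{S\cup\{e\}}$ there is also one,
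\[
a\to\theta a\xrightarrow{\,P^{-1}\,}\sigma a\to\theta\sigma a\xrightarrow{\,Q\,}a,
\]
of weight $\psi(x^{-1}y)$. The assertion is~\eqref{eq:twist}.
\end{proof}

\begin{theorem}\label{thm:connected}
For a connected map $M$,
\begin{equation}\label{eq:connected}
q^1_G(M)=|G|^{e(M)-v(M)}\sum_{\psi}\psi(1)^{\chi(M)},
\end{equation}
where $\psi$ runs over all of $\Psi$ if $M$ is orientable, and over the real-valued members of $\Psi$ if it is not.
\end{theorem}

\begin{proof}
For an isolated vertex this is~\eqref{eq:delta} with $x=1$, so assume that $M$ has an edge. Choose a cross $a_u$ at each vertex $u$. The walk round $\Phi_\emptyset$ from $a_u$ passes through $a_u,\sigma a_u,\tau a_u,\sigma\tau a_u,\dots$, so its value is the product in~\eqref{eq:kirchhoff}. Expand Kirchhoff's law at every vertex by~\eqref{eq:delta}. Since the cycles of $\Phi_\emptyset$ are even, a choice of signed character for each $a_u$ extends uniquely to a colouring of $\Phi_\emptyset$. Summing over the $|G|^{e(M)}$ labellings, we get
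\[
q^1_G(M)=|G|^{e(M)-v(M)}\sum_{c}\Big(\prod_{u\in V}c_{a_u}(1)\Big)\,\Av_\lambda\,W_\emptyset(c,\lambda),
\]
where $c$ runs over the colourings of $\Phi_\emptyset$ and $\Av_\lambda$ is the average over all labellings.

If $c$ is not a colouring of $\Phi$, then $c_{\theta a}\ne\overline{c_a}$ for some $a$, and its term vanishes by Lemma~\ref{lem:switch}. If $c$ is a colouring of $\Phi$, then by connectivity every colour is $\psi$ or $\overline\psi$, where $\psi$ is the colour of one fixed cross. Hence $c_a(1)=\psi(1)$ for all $a$. Applying Lemma~\ref{lem:switch} to each edge in turn gives
\[
\Av_\lambda\,W_\emptyset(c,\lambda)=\psi(1)^{-e(M)}\,W_E(c,\lambda)=\psi(1)^{f(M)-e(M)},
\]
because the cycles of $\Phi_E$ are the faces and contain no $\sigma$-lines. So the term of $c$ is $\psi(1)^{\chi(M)}$.

Finally, a colouring of $\Phi$ is determined by $\psi$. Every $\psi$ occurs if $\Phi$ is bipartite, and exactly those with $\psi=\overline\psi$ occur if it is not. Observation~\ref{obs:flag} completes the proof.
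\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The local $G$-flows of $M$ that equal $1$ on the edges of $A^c$ correspond, by restriction, to the local $G$-flows of $M\backslash A^c$. By inclusion-exclusion,
\[
q_G(M)=\sum_{A\subseteq E}(-1)^{|A^c|}\,q^1_G(M\backslash A^c).
\]
Since $q^1_G$ is multiplicative over connected components, we may apply~\eqref{eq:connected} to each component of $M\backslash A^c$. The powers of $|G|$ multiply to $|G|^{|A|-|V|}$. By~\eqref{eq:euler}, an orientable component of genus $g$ gives the sum $\sum_\rho n_\rho^{2-2g}$, as the exponent is even. For a non-orientable component of genus $g\geq1$, a real-valued $\chi_\rho$ contributes
\[
\big(\FF(\rho)n_\rho\big)^{2-g}=\FF(\rho)^g n_\rho^{2-g}.
\]
Every other $\rho$ has $\FF(\rho)^g=0$ and can be included in the sum. This proves~\eqref{eq:main}.
\end{proof}

\begin{example}
Let $M$ be a loop in the projective plane, so that $\tau=(a\;\,\theta a)(\sigma a\;\,\theta\sigma a)$. Its local flows are the solutions of $h^2=1$, and there is a single switch, which falls under Case III with $x=y=1$. For the quaternion group of order eight the numbers $\psi(1)$ are $1,1,1,1,-2$, and~\eqref{eq:connected} gives $2$ solutions. For the dihedral group of order eight they are $1,1,1,1,2$, and it gives $6$.
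\end{example}

\section{Concluding remarks}\label{sec:concl}

\paragraph{The role of topology}
Theorem~\ref{thm:connected} was proved without comparing $M$ with any other map. That the normalized count $|G|^{v(M)-e(M)}q_G^1(M)$ depends only on the surface is a consequence of the proof, whereas in~\cite{glrv,snyder} invariance is established first. Euler's formula serves only to rewrite $v(M)-e(M)+f(M)$ in terms of the genus. If $M$ has one vertex and~\eqref{eq:kirchhoff} is the standard relation of a surface group, then~\eqref{eq:connected} becomes the formula of Mednykh or that of Frobenius and Schur.

\paragraph{Other conditions at the vertices}
Lemma~\ref{lem:switch} does not refer to Kirchhoff's law. Let $M$ be connected with at least one edge, and give each vertex $u$ a class function $\eta_u=\sum_{\psi\in\Psi}\hat\eta_u(\psi)\,\psi$. Let $x_u$ be the product in~\eqref{eq:kirchhoff} read from $a_u$. The same proof shows that
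\[
\Av_\lambda\prod_{u\in V}\eta_u(x_u)=\sum_c c_a(1)^{f(M)-e(M)}\prod_{u\in V}\hat\eta_u(c_{a_u}),
\]
where $c$ runs over the colourings of $\Phi$ and $a$ is any cross. Taking for $\eta_u$ the indicator function of a conjugacy class gives a version for maps of the counts for surfaces with boundary treated by Klug~\cite{klug}.

\appendix

\section{Proof of Lemma~\ref{lem:char}}\label{app:char}

We use three facts from~\cite[Chapter 2]{serre}. A central element of the group algebra $\C G$ acts as a scalar in each irreducible representation (Schur's lemma). Irreducible characters satisfy $\Av_h\,\chi_\rho(h)\chi_{\rho'}(h)=[\chi_{\rho'}=\overline{\chi_\rho}]$. The regular character is $\sum_\rho n_\rho\chi_\rho(x)=|G|\,[x=1]$.

\begin{proof}[Proof of Lemma~\ref{lem:char}]
The third fact gives~\eqref{eq:delta}, since the two signs in $\psi(1)\psi(x)$ cancel. Conjugate characters have conjugate indicators, and so receive the same sign. Hence $\Psi$ is closed under conjugation, and $\Av_h\,\psi(h)\psi'(h)=[\psi'=\overline\psi]$ for $\psi,\psi'\in\Psi$.

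Extend characters linearly to $\C G$. By Schur's lemma, for $\psi=\pm\chi_\rho$ with either sign,
\begin{equation}\label{eq:schur}
\psi(zw)=\psi(z)\,\psi(w)/\psi(1)\qquad\text{for all $z,w\in\C G$ with $z$ central.}
\end{equation}
Taking $z=\Av_h\,hxh^{-1}$ and $w=y$ gives~\eqref{eq:split}, again with either sign. For~\eqref{eq:merge}, replace $h$ by $hy^{-1}$, and take $z=\Av_h\,\psi'(h)h$ and $w=y^{-1}x$.

Now let $z=\Av_h\,h^2$, a central element with $\chi_\rho(z)=\FF(\rho)$. Replacing $k$ by $kh^{-1}$ shows that $z^2=\Av_h\Av_k\,k^2h^2=\Av_h\Av_k\,kh^{-1}kh$. So~\eqref{eq:schur} and~\eqref{eq:split} give
\[
\FF(\rho)^2=n_\rho\,\chi_\rho(z^2)=\Av_k\,\chi_\rho(k)^2=[\chi_\rho=\overline{\chi_\rho}].
\]
This is the assertion about the indicator. It follows that the signed character $\psi$ of $\rho$ satisfies $\psi(z)=|\FF(\rho)|=[\psi=\overline\psi]$. Finally, replacing $h$ by $hx^{-1}$ turns the left-hand side of~\eqref{eq:twist} into $\psi(z\,x^{-1}y)$, and~\eqref{eq:schur} gives the right-hand side.
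\end{proof}

\end{document}
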